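\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rectangular matrix convexity and the $2$-summing property]{Rectangular matrix convexity, and complex Banach spaces with the $2$-summing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

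\begin{abstract}
We study the complex Banach spaces on which the norm and the $2$-summing norm of every Hilbert space valued operator agree. We prove that such a space has dimension at most three, and that $\ell_1^3$ and $\ell_\infty^3$ are the only examples of dimension three. This solves a classification problem of Arias, Figiel, Johnson, and Schechtman in every dimension other than two, where examples are abundant and we record a criterion. We deduce that the minimal and maximal operator space structures on a space of finite dimension at least four already differ on columns of length two.
\end{abstract}

\maketitle

\section{Introduction}

The little Grothendieck theorem is one of the basic tools of Banach space theory. It says that an operator from a space of continuous functions to a Hilbert space is $2$-summing, with $2$-summing norm at most a fixed multiple of its norm. The isometric version of this conclusion is far more restrictive. A Banach space $X$ has the \emph{$2$-summing property} if $\pi_2(u)=\|u\|$ for every operator $u$ from $X$ to a Hilbert space. An equivalent condition, called Property P, arose in the work of Bagchi and Misra on contractive homomorphisms of function algebras \cite{BM}, and it holds for every space with a unique operator space structure \cite{Pau}. Arias, Figiel, Johnson, and Schechtman asked which spaces have the property \cite{AFJS}. They showed that it is self-dual, that it forces finite dimension, and that over the real field the only examples are the line and $\ell_\infty^2$. Over the complex field they found further examples, including $\ell_\infty^3$, its subspaces, and their duals, and they left the classification open. Later work has treated special classes of norms \cite{MPV,Ray17} and quantitative versions of the property \cite{GMR}, and Ray has recently constructed uncountably many planes with a unique operator space structure \cite{Ray26}. The $2$-summing property is strictly weaker than uniqueness of the operator space structure, even for planes \cite{GMMR}, so the known dimension bounds for the latter \cite{Pau,Pis} do not apply to it. To our knowledge it has remained unknown whether there is an example of dimension four or more, or a third example of dimension three.

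The purpose of this paper is to answer both questions. We prove that a complex Banach space of dimension at least three has the $2$-summing property if and only if it is isometric to $\ell_1^3$ or to $\ell_\infty^3$. In every finite dimension from four on, the property fails for an operator of rank two.

The problem can be restated in terms of the rectangular matrix convexity of Fuller, Hartz, and Lupini \cite{FHL}. Their idea is to study a space through its maps into matrices of all shapes, and through the ways in which these maps decompose with different coefficients on the two sides. Their Krein-Milman theorem respects the shape of the matrices. It follows that the $2$-summing property holds exactly when no column of two or more functionals is a rectangular extreme point. We show that decompositions of columns are rigid: a column of length two that attains its norm in three different directions can only split into two functionals, and these are corners of the dual norm. A Borsuk-Ulam argument then shows that in dimension four there would be an open set of such corners, which is absurd. The use of contact points and of extremal ellipsoids in this problem comes from \cite{AFJS}. The use of characteristic classes to find good two-dimensional sections of a convex body goes back to work of Gromov and Milman on Dvoretzky's theorem \cite{Mil}.

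We do not obtain a list of the two-dimensional examples. Every closed subset of the circle with at least two points gives one, and for planes we only record an elementary necessary and sufficient condition.

There are three further sections. In Section \ref{Sec:columns} we describe the $2$-summing property in terms of rectangular extreme points, prove the splitting lemma, and deduce the bound on the dimension. In Section \ref{Sec:three} we classify the three-dimensional examples. In Section \ref{Sec:planes} we consider planes, and give applications to operator spaces and spectral sets.

\section{Columns of functionals and the dimension theorem\label{Sec:columns}}

\subsection{Notation and preliminaries}

A space with the $2$-summing property is finite-dimensional \cite{AFJS}. From now on $X$ is therefore a nonzero finite-dimensional complex normed space, with dual $X'$ and closed unit ball $\Ball(X)$. The unit circle is denoted by $\T$. For $f\in X'$ of norm one we consider the face
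\[
F(f)=\{x\in \Ball(X):f(x)=1\},
\]
and for a unit vector $x\in X$ we define $F(x)\subset\Ball(X')$ in the same way. The dimension of a face is its real affine dimension. Linear spans are complex unless we say otherwise.

By a \emph{form} we mean a hermitian form $Q(x,y)$ on $X$, linear in $x$, and we write $Q(x)=Q(x,x)$. We let $\Q(X)$ be the compact convex set of forms such that $0\le Q(x)\le\|x\|^2$ for every $x$. A functional $h$ gives the form $|h|^2$, and an operator $u:X\to\ell_2^r$ gives the form $Q_u(x)=\|ux\|^2$. A \emph{norming vector} for $u$ is a unit vector $x$ with $\|ux\|=\|u\|$. The $2$-summing norm $\pi_2(u)$ is the supremum of the Hilbert-Schmidt norms $\|uv\|_{HS}$ over all $m$ and all contractions $v:\ell_2^m\to X$.

Let $K_{r,s}$ be the set of contractive linear maps from $X$ to $M_{r,s}(\C)$. Then $\boldsymbol K=(K_{r,s})$ is the compact rectangular matrix convex set associated in \cite{FHL} with the maximal operator space $\mathrm{MAX}(X)$. We have $K_{1,1}=\Ball(X')$, and $K_{r,1}$ consists of the contractions from $X$ to $\ell_2^r$. An expression $\sum_i\alpha_i^*u_i\beta_i$, where the $u_i$ belong to $\boldsymbol K$, is a \emph{proper rectangular convex combination} if the scalar matrices $\alpha_i,\beta_i$ are right invertible, $\sum_i\alpha_i^*\alpha_i=1$, and $\sum_i\beta_i^*\beta_i=1$. An element $u$ is \emph{rectangular extreme} if, in every such expression for $u$, each $u_i$ has the size of $u$ and is obtained from $u$ by multiplying with unitaries on the two sides. We use the Krein-Milman theorem of \cite[Subsection 3.4]{FHL} in the following form. The norm of an element $x$ of $M_{n,m}(\mathrm{MAX}(X))$ is the supremum of the norms of its images under the rectangular extreme points in $K_{r,s}$, for $r\le n$ and $s\le m$.

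\subsection{Rectangular extreme columns}

\begin{proposition}\label{Prop:equiv}
Suppose that $r\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item $\pi_2(u)=\|u\|$ for every $u:X\to\ell_2^r$;
\item $\|uv\|_{HS}\le\|u\|\|v\|$ for every $u:X\to\ell_2^r$ and $v:\ell_2^r\to X$;
\item every $Q\in\Q(X)$ of rank at most $r$ satisfies
\begin{equation}\label{Eq:dom}
Q\le\lambda_1|h_1|^2+\dots+\lambda_\ell|h_\ell|^2
\end{equation}
for some $h_i\in\Ball(X')$ and $\lambda_i>0$ with $\sum_i\lambda_i=1$;
\item $K_{s,1}$ contains no rectangular extreme point for $2\le s\le r$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the definition of $\pi_2(u)$ one can restrict $v$ to the orthogonal complement of $\ker (uv)$. Hence (1) and (2) are equivalent. The equivalence of (1) and (3) is Pietsch's domination theorem \cite[Theorem 2.12]{DJT}, where the measure can be taken finitely supported by Carath\'eodory's theorem.

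(3)$\Rightarrow$(4) Let $u\in K_{s,1}$. By \eqref{Eq:dom} we can write $u=\sum_{i=1}^\ell a_ih_i\beta_i$, where $\beta_i=\lambda_i^{1/2}$ and the $a_i\in\C^s$ are the columns of a contraction $a$. We can assume that $\ell\ge s$. Then $a$ is the mean of two coisometries, so after doubling the number of terms we can assume that $a$ is a coisometry. Discard the terms with $a_i=0$ and renormalize the $\beta_i$, shrinking the $h_i$ accordingly. This writes $u$ as a proper rectangular convex combination of functionals, so $u$ is not rectangular extreme.

(4)$\Rightarrow$(2) Consider the column $x=(ve_1,\dots,ve_r)^t\in M_{r,1}(\mathrm{MAX}(X))$. By (4) and the Krein-Milman theorem, $x$ is normed by functionals, so $\|x\|=\|v\|$. Its image under $u\in K_{r,1}$ has norm $\|uv\|_{HS}$.
\end{proof}

We say that $X$ \emph{satisfies $(P_r)$} when these conditions hold. By (2) this is a self-dual property. The $2$-summing property is the assertion that $(P_r)$ holds for every $r$. The next lemma, which is standard, says that no loss occurs in \eqref{Eq:dom} along norming vectors.

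\begin{lemma}\label{Lem:contact}
Suppose that \eqref{Eq:dom} holds and $Q(x)=\|x\|=1$. Then $|h_i(x)|=1$ for every $i$, and $Q(y,x)=\sum_i\lambda_ih_i(y)\overline{h_i(x)}$ for every $y\in X$.
\end{lemma}

\begin{proof}
The positive form $N=\sum_i\lambda_i|h_i|^2-Q$ satisfies $N(x)\le0$. Hence $N(x)=0$, and $N(y,x)=0$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{Lem:maximal}
Suppose that $X$ satisfies $(P_2)$, $x\in X$ is a unit vector, and $\delta>0$. Then there is an open set $U\subset X'$ that meets $F(x)$, such that $p\in U$ and $|p|^2+|q|^2\in\Q(X)$ imply $\|q\|<\delta$.
\end{lemma}

\begin{proof}
Fix an inner product on $X$, and let $f\in F(x)$ maximize the trace of $|f|^2$. Suppose that $Q=|f|^2+|q|^2\in\Q(X)$. By Lemma \ref{Lem:contact}, the functionals in \eqref{Eq:dom} belong to $\T F(x)$. Thus $\tr Q\le\tr|f|^2$, and $q=0$. By compactness, a small enough neighborhood $U$ of $f$ is as required.
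\end{proof}

\subsection{The splitting lemma}

\begin{definition}
For $f,g\in X'$ of norm one, set $A(f,g)=\{x\in F(f):|g(x)|=1\}$. The pair $(f,g)$ is \emph{rich} if $g$ takes at least three values on $A(f,g)$. It is \emph{spanning} if $A(f,g)$ spans $X$.
\end{definition}

These notions are symmetric in $f$ and $g$, and are not affected by unimodular factors. Three points of a circle are never collinear. Hence, if $(f,g)$ is rich, then both $F(f)$ and $F(g)$ have dimension at least two.

\begin{lemma}\label{Lem:split}
Suppose that $X$ satisfies $(P_2)$, and $u=(p,q):X\to\ell_2^2$ has norm one. Assume that $u$ has norming vectors $x_1,x_2,x_3$ whose images are pairwise linearly independent. Then
\[
|p|^2+|q|^2=\lambda|f|^2+(1-\lambda)|g|^2
\]
for some $\lambda\in(0,1)$ and some rich pair $(f,g)$ in the span of $p$ and $q$. Up to unimodular factors, $f$ and $g$ are the only elements of this span that are unimodular at $x_1,x_2,x_3$.
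\end{lemma}

\begin{proof}
Apply \eqref{Eq:dom} to $Q_u$, and let $X_0$ be the span of the $x_j$. By Lemma \ref{Lem:contact}, equality holds in \eqref{Eq:dom} on $X_0$. So each $h_i$ vanishes on $X_0\cap\ker u$. Since $uX_0=\C^2$, there are vectors $\xi_i\in\C^2$ such that $h_i(x)=\langle ux,\xi_i\rangle$ for $x\in X_0$, and $\sum_i\lambda_i\xi_i\xi_i^*=I$.

The rank one projections on $\C^2$ form a sphere in the affine space of hermitian matrices of trace one, so any three of them are linearly independent. Therefore the hermitian matrices $M$ with $\langle Mux_j,ux_j\rangle=1$ for $j=1,2,3$ form a real affine line. This line contains $I$ and all the $\xi_i\xi_i^*$. The determinant is a nonzero polynomial of degree at most two on the line. It follows that the line contains exactly two singular matrices $\xi\xi^*$ and $\eta\eta^*$. After multiplying the $h_i$ by unimodular scalars, every $\xi_i$ equals $\xi$ or $\eta$.

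Let $\lambda$ be the total weight of the indices with $\xi_i=\xi$. Let $f,g\in\Ball(X')$ be the weighted averages of the $h_i$ over these indices and over the remaining ones. Since $\lambda\xi\xi^*+(1-\lambda)\eta\eta^*=I$, the vectors $\lambda^{1/2}\xi$ and $(1-\lambda)^{1/2}\eta$ are orthonormal. For $x\in X_0$ and $y\in X$, Lemma \ref{Lem:contact} gives
\[
\langle uy,ux\rangle=\langle\lambda f(y)\xi+(1-\lambda)g(y)\eta,ux\rangle .
\]
Thus $uy=\lambda f(y)\xi+(1-\lambda)g(y)\eta$ for every $y\in X$. This proves the formula, and shows that $f=\langle u\,\cdot,\xi\rangle$ and $g=\langle u\,\cdot,\eta\rangle$. Both are unimodular at the $x_j$, with distinct ratios, so $(f,g)$ is rich. Finally, if $\langle u\,\cdot,\zeta\rangle$ is unimodular at the $x_j$, then $\zeta\zeta^*$ is a singular matrix on the line above.
\end{proof}

\subsection{The dimension theorem}

We need the following set-valued form of the Borsuk-Ulam theorem for circle actions.

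\begin{lemma}\label{Lem:BU}
Let $\T$ act on the unit sphere $S$ of $\C^{m+1}$ by scalar multiplication, and on $\C^m$ by $\omega\cdot z=(\omega^{d_1}z_1,\dots,\omega^{d_m}z_m)$, where the $d_j$ are positive integers. Suppose that $\Gamma\subset S\times\C^m$ is a compact invariant set whose fibers $\Gamma_q$, for $q\in S$, are nonempty. Then $0$ belongs to the convex hull of some fiber.
\end{lemma}

\begin{proof}
Otherwise for each $q$ there is $a\in\C^m$ such that $\re\langle z,a\rangle>0$ on $\Gamma_q$. By compactness the same $a$ works near $q$. Using a partition of unity we can choose $a=a(q)$ continuously, and by averaging over $\T$ we can make $a$ equivariant. Then $a$ is a nowhere vanishing section of $\mathcal O(d_1)\oplus\dots\oplus\mathcal O(d_m)$ over $\C\mathbb P^m$. This is impossible, since the top Chern class of this bundle is $d_1\cdots d_m$ times a generator of $H^{2m}(\C\mathbb P^m;\mathbb Z)$; see \cite[\S14]{MS}.
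\end{proof}

\begin{theorem}\label{Thm:dimension}
If $X$ satisfies $(P_2)$, then $\dim X\le3$.
\end{theorem}

\begin{proof}
Suppose that $\dim X\ge4$. Let $S$ be the unit sphere of an inner product on a four-dimensional subspace of $X'$, scaled so that $\|q\|\le1/2$ on $S$. Apply Lemma \ref{Lem:maximal} with $\delta=\min_{q\in S}\|q\|$. The norm of $X'$ is differentiable almost everywhere. So we can choose $p\in U$ of norm one such that $F(p)$ is a single point.

For $q\in S$ set $u_q=(p,q)$. By the choice of $U$ we have $\|u_q\|>1$. Hence $q(x)\ne0$ for every norming vector $x$ of $u_q$. Also $p(x)\neq0$, because $\|q\|\le1/2$. Set $\zeta(x)=q(x)/p(x)$, and let $\Gamma_q$ be the set of values of
\[
(\zeta,\ \zeta^2,\ \zeta|\zeta|^2)
\]
on the norming vectors of $u_q$. Lemma \ref{Lem:BU} applies with $(d_1,d_2,d_3)=(1,2,1)$. We obtain $q\in S$ and a finitely supported probability measure on the norming vectors of $u_q$, with expectation $\E$, such that
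\begin{equation}\label{Eq:moments}
\E\zeta=\E\zeta^2=\E\zeta|\zeta|^2=0 .
\end{equation}

The function $\zeta$ takes at least three values. Indeed, two nonzero values with mean zero would lie on a real line through the origin, and then $\E\zeta^2\ne0$. So Lemma \ref{Lem:split} applies to $u_q/\|u_q\|$, and gives $\lambda$ and a rich pair $(f,g)$. The column $\|u_q\|(\lambda^{1/2}f,(1-\lambda)^{1/2}g)$ is obtained from $(p,q)$ by a unitary matrix. Hence there are $a,b\in\C$ with $|a|^2+|b|^2=1$ such that $ap+bq=\|u_q\|\lambda^{1/2}f$, and $-\bar bp+\bar aq$ is a multiple of $g$. On the norming vectors we have $|f|=1$, that is,
\[
|a+b\zeta|^2=\lambda(1+|\zeta|^2).
\]
Multiply this identity by $\zeta$ and take expectations. By \eqref{Eq:moments}, what remains is $a\bar b\,\E|\zeta|^2=0$. Thus $a=0$ or $b=0$, and $p$ is a multiple of $f$ or of $g$. But then $F(p)$ has dimension at least two, contrary to the choice of $p$.
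\end{proof}

\section{Rich pairs and three-dimensional spaces\label{Sec:three}}

Throughout this section $X$ has dimension three and satisfies $(P_2)$. We will show that $X$ is isometric to $\ell_1^3$ as soon as it has a four-dimensional family of rich pairs. We will then produce such a family for $X$ or for $X'$ from the $2$-summing property.

\subsection{Approximate splitting}

Given a basis $x_1,x_2,x_3$ of unit vectors, call a pair $(f,g)$ of functionals \emph{admissible} if $|f(x_j)|=|g(x_j)|=1$ for every $j$ and the three ratios $g(x_j)/f(x_j)$ are distinct. Nothing is assumed about the norms of $f$ and $g$.

\begin{lemma}\label{Lem:approx}
Every admissible pair has a neighborhood $W$, with an associated constant $C$, for which the following holds. If $(f,g)\in W$ is admissible, $\lambda,\varepsilon\in[0,1]$, and $\lambda|f|^2+(1-\lambda)|g|^2\le1+\varepsilon$ on $\Ball(X)$, then $\lambda\|f\|\le\lambda+C\varepsilon$.
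\end{lemma}

\begin{proof}
Fix $k\in X'$ that completes the given pair to a basis. If $W$ is small, all the implied constants below are uniform. Set $Q=\lambda|f|^2+(1-\lambda)|g|^2$. By $(P_2)$ there is a finitely valued random element $h$ of $\Ball(X')$ such that the form $(1+\varepsilon)\E|h|^2-Q$ is positive. This form is at most $\varepsilon$ on each vector of a basis. Therefore $\E|h|^2=Q+O(\varepsilon)$. Write $h=\alpha f+\beta g+\gamma k$ and $\eta_j=1-|h(x_j)|^2\ge0$. Then
\[
\E|\alpha|^2=\lambda+O(\varepsilon),\qquad \E\bar\alpha\gamma=O(\varepsilon),\qquad \E|\gamma|^2=O(\varepsilon),\qquad\E\eta_j=O(\varepsilon).
\]
In particular $\rho=|\gamma|+\eta_1+\eta_2+\eta_3$ satisfies $\E\rho^2=O(\varepsilon)$.

Put $\omega_j=g(x_j)/f(x_j)$. Expanding $|h(x_j)|^2$ shows that $|\alpha|^2+|\beta|^2-1+2\re(\omega_j\bar\alpha\beta)$ is a linear combination, with bounded nonrandom coefficients, of
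\begin{equation}\label{Eq:small}
\eta_1,\ \eta_2,\ \eta_3,\ |\gamma|^2,\ \bar\alpha\gamma,\ \alpha\bar\gamma,\ \bar\beta\gamma,\ \beta\bar\gamma .
\end{equation}
Since the $\omega_j$ are not collinear, the same is true of $|\alpha|^2+|\beta|^2-1$ and of $\bar\alpha\beta$ separately. Both are therefore $O(\rho)$, and it follows that $\min(|\alpha|,|\beta|)=O(\rho)$.

Let $\chi$ be the indicator function of the event $|\alpha|\ge|\beta|$. Then $\chi\beta$ and $(1-\chi)\alpha$ are $O(\rho)$. Hence $\E\chi|\alpha|^2=\lambda+O(\varepsilon)$, and the product of $\chi$ with any of the variables in \eqref{Eq:small} has expectation $O(\varepsilon)$. Consequently $\E\chi\bar\alpha\beta=O(\varepsilon)$ and $\E\chi=\lambda+O(\varepsilon)$. We conclude that $\E\chi\bar\alpha h=\lambda f+O(\varepsilon)$. On the other hand,
\[
\|\E\chi\bar\alpha h\|\le\E\chi|\alpha|\le\tfrac12\E\chi(1+|\alpha|^2)=\lambda+O(\varepsilon).\qedhere
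\]
\end{proof}

We will apply this twice, together with a simple observation. If $N\le1$ and $R$ are continuous real functions on a compact set, and $R\le0$ wherever $N=1$, then $\max(N+tR)\le1+o(t)$ as $t\downarrow0$.

\begin{lemma}\label{Lem:neighbor}
Suppose that $\|f\|=1$, and $g\in X'$ satisfies $|g|\le1$ on $F(f)$. If $F(f)$ contains a basis on which $g$ takes three distinct unimodular values, then $\|g\|=1$.
\end{lemma}

\begin{proof}
By the observation, $t|g|^2+(1-t)|f|^2\le1+o(t)$ on $\Ball(X)$. Lemma \ref{Lem:approx} for the pair $(g,f)$ gives $t\|g\|\le t+o(t)$.
\end{proof}

For a rich pair $(f,g)$, let $\omega$ be the restriction of $g$ to $A(f,g)$, and let $L$ be the span of $f$ and $g$. We consider two real vector spaces of functions on $A(f,g)$:
\[
\mathcal T=\mathrm{span}_{\R}\{1,\re\omega,\im\omega\},\qquad
\mathcal S=\{\re(k+\bar\omega l):k,l\in X'\}.
\]
Observe that $\mathcal T=\{\re k:k\in L\}=\{\re\bar\omega l:l\in L\}$.

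\begin{lemma}\label{Lem:decouple}
Suppose that $(f,g)$ is a spanning rich pair, and $k,l\in X'$. If $\re(k+\bar\omega l)\in\mathcal T$, then $\re k\in\mathcal T$ and $\re\bar\omega l\in\mathcal T$.
\end{lemma}

\begin{proof}
There is a basis $x_1,x_2,x_3$ in $A=A(f,g)$ with distinct values $\omega_j=g(x_j)$. Indeed, start from three points of $A$ with distinct values. If they only span a plane, take a point of $A$ outside it, together with two of the three whose values differ from its own.

Evaluation at the $x_j$ is an isomorphism from $\mathcal T$ onto $\R^3$. After subtracting elements of $L$ from $k$ and $l$, we can thus assume that $\re k$ and $\re\bar\omega l$ vanish at the $x_j$. Their sum then vanishes on $A$. For real $t$ define an admissible pair by
\[
f_t(x_j)=\exp(tk(x_j)),\qquad g_t(x_j)=\omega_j\exp(t\bar\omega_jl(x_j)).
\]
Then $f_t=f+tk+O(t^2)$ and $g_t=g+tl+O(t^2)$. The function $\re(\bar fk+\bar gl)$ vanishes on $\T A$, which is the subset of $\Ball(X)$ where $|f|^2+|g|^2=2$. So $\frac12(|f_t|^2+|g_t|^2)\le1+o(|t|)$ on $\Ball(X)$. By Lemma \ref{Lem:approx}, $\|f+tk\|\le1+o(|t|)$. Evaluating at points of $A$, for both signs of $t$, gives $\re k=0$ on $A$.
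\end{proof}

\subsection{The size of the set of rich pairs}

Let $\mathbb P$ be the projective space of $X'$, a manifold of real dimension four, with a Riemannian metric. We represent its points by functionals of norm one. The rich pairs form a $\sigma$-compact set $\mathcal R\subset\mathbb P\times\mathbb P$. We denote $d$-dimensional Hausdorff measure by $\mathcal H^d$.

For a convex function on $\R^N$, the points where the subdifferential has dimension at least $d$ are covered by countably many Lipschitz graphs of dimension $N-d$ \cite{Zaj}. We apply this to the norm of $X'$ on an affine chart $\{h:h(x_0)=1\}$ of $\mathbb P$. The subdifferential at a multiple of $f$ contains an affine copy of $F(f)$, since the quotient map $X\to X/\C x_0$ is injective on $\ker f$. Hence
\[
\Sigma_d=\{f\in\mathbb P:\dim F(f)\ge d\}
\]
is covered by countably many Lipschitz graphs of dimension $4-d$. Recall that $\mathcal R\subset\Sigma_2\times\Sigma_2$.

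\begin{proposition}\label{Prop:many}
If $\mathcal H^4(\mathcal R)>0$, then $X$ is isometric to $\ell_1^3$.
\end{proposition}

\begin{proof}
We have $\mathcal H^2(\Sigma_3)=0$. By Fubini's theorem on products of the graphs covering $\Sigma_2$, there is $f$ such that $F=F(f)$ has dimension two and
\[
G=\{g\in\mathbb P:(f,g)\in\mathcal R,\ \dim F(g)=2\}
\]
satisfies $\mathcal H^2(G)>0$.

We first claim that $F$ spans $X$. Suppose instead that it spans a plane $X_0=\ker k$, where $\|k\|=1$. Then $F$ is a convex body in a complex affine line. On this line, each $g\in G$ gives a disc $\{|g|\le1\}$ that contains $F$ and whose boundary meets $F$ in at least three points. The disc determines $g|_{X_0}$ up to a unimodular factor. For two different such discs, the difference of the monic equations of the circles is a nonzero real affine function, which is nonnegative on one contact set and nonpositive on the other. So the convex hulls of the contact sets have disjoint nonempty interiors, and there are only countably many such discs.

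Since $\mathcal H^2(G)>0$, it follows that for some $g\in G$ the convex set $\{c\in\C:\|g+ck\|\le1\}$ has an interior point. Adding a multiple of $k$ to $g$, we can assume that $|g|+\varepsilon|k|\le1$ on $\Ball(X)$, for some $\varepsilon\in(0,1)$. Let $c$ be the largest real number with $\|f+ck\|\le1$, and set $\tilde f=f+(c+\varepsilon/3)k$. On $\Ball(X)$ we have
\[
|\tilde f|^2+|g|^2\le(1+\varepsilon|k|)+(1-\varepsilon|k|)=2 .
\]
The restrictions to $X_0$ have not changed, so Lemma \ref{Lem:split} applies to $2^{-1/2}(\tilde f,g)$. Its last assertion gives $\|\tilde f\|=1$. This contradicts the choice of $c$, and proves the claim.

Now let $g\in G$, and choose $x_1,x_2,x_3\in A(f,g)$ with distinct values $\omega_j=g(x_j)$. These points are an affine basis of the real plane $\Pi$ containing $F$, and hence a basis of $X$. Define $\hat g\in X'$ by $\hat g(x_j)=\omega_j^2$. Since $F(g)$ has dimension two, it consists of real affine combinations of the vectors $\bar\omega_jx_j$. At these vectors $\hat g$ takes the values $\omega_j$, and $f$ takes the values $\bar\omega_j$. So $|\hat g|=|f|\le1$ on $F(g)$, and Lemma \ref{Lem:neighbor} gives $\|\hat g\|=1$.

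Let $t_1,t_2,t_3$ be barycentric coordinates on $\Pi$. If $h$ has unimodular values $h_j=h(x_j)$, then
\begin{equation}\label{Eq:bary}
1-|h|^2=\sum_{i<j}|h_i-h_j|^2t_it_j\quad\text{on }\Pi .
\end{equation}
When $\|h\|=1$, differentiating at $x_1$ shows that $|h_1-h_2|^2t_2+|h_1-h_3|^2t_3\ge0$ on $F$. Taking $h=g$ and $h=\hat g$, we get two supporting lines to $F$ at $x_1$. They coincide only if $|\omega_1+\omega_2|=|\omega_1+\omega_3|$, that is, $|\omega_1-\omega_2|=|\omega_1-\omega_3|$. Otherwise $x_1$ is one of the countably many corners of $F$. The same applies to $x_2$ and $x_3$. So there are three possibilities for the triangle $\omega_1\omega_2\omega_3$.
\begin{itemize}
\item It is scalene. Then all the $x_j$ are corners of $F$.
\item It is isosceles but not equilateral, say with apex $\omega_1$. Then $x_2$ and $x_3$ are corners, and the tangent at $x_1$ to the ellipse $\Pi\cap\{|g|\le1\}$ is parallel to $x_2-x_3$. Thus $x_1$ is the only point of $F$ on one of the two supporting lines with this direction.
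\item It is equilateral. Then this ellipse has least area among those containing the $x_j$, so it is the unique ellipse of least area containing $F$ \cite{John}. An ellipse determines $g|_\Pi$ up to rotation and conjugation, so this case accounts for at most two points of $G$.
\end{itemize}
The first two cases allow only countably many triples. Hence there is a basis $x_1,x_2,x_3$ of unit vectors such that
\[
B=\{h\in\Ball(X'):|h(x_j)|=1\text{ for }j=1,2,3\},
\]
viewed as a subset of $\T^3$, has positive measure.

Let $h_0\in B$ be a density point, and multiply the $x_j$ by unimodular scalars so that $h_0(x_j)=1$. Suppose that $\sum_jz_jx_j\in F(h_0)$, so that $\sum_jz_j=1$. The function $\psi(\theta)=|\sum_jz_je^{i\theta_j}|^2-1$ vanishes at $0\in\R^3$, and is nonpositive on a set of density one at $0$. Its gradient at $0$ therefore vanishes, which means that the $z_j$ are real. Its Hessian at $0$ is negative semidefinite, and has diagonal entries $-2z_j(1-z_j)$. So $z_j\in[0,1]$, and $F(h_0)$ is the triangle with vertices $x_j$. By Lemma \ref{Lem:neighbor}, $B$ contains every point of $\T^3$ with distinct coordinates, and hence $B=\T^3$. This implies that $\|\sum_jz_jx_j\|=\sum_j|z_j|$ for every $z\in\C^3$.
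\end{proof}

\subsection{Faces of dimension four}

\begin{proposition}\label{Prop:four}
Suppose that $x\in X$ is a unit vector and $\dim F(x)=4$. Then $X$ is isometric to $\ell_1^3$.
\end{proposition}

\begin{proof}
Let $U$ be given by Lemma \ref{Lem:maximal} for $x$ and $\delta=1$. Fix $p\in U$ in the relative interior of $F(x)$. We claim that $p$ is the midpoint of a rich pair in $F(x)$.

Let $d(y)$ be the distance from $y$ to $\C x$. As $p$ is an interior point, there is $\varepsilon>0$ such that $|p|+\varepsilon d\le1$ on $\Ball(X)$. Let $S$ be the unit sphere of an inner product on the plane $\{q\in X':q(x)=0\}$. For $q\in S$ and unit vectors $y\notin\T x$ we have
\[
\frac{|q(y)|^2}{1-|p(y)|^2}\le\frac{\|q\|^2}{\varepsilon}\,d(y).
\]
So this quotient, extended by zero on $\T x$, is continuous in $(q,y)$. Let $\kappa(q)>0$ be its maximum over $y$. The column $u_q=(p,\kappa(q)^{-1/2}q)$ has norm one, and both $x$ and every maximizer $y$ are norming vectors for it. At a maximizer we have $q(y)\ne0$, and also $p(y)\ne0$ by the choice of $U$.

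Apply Lemma \ref{Lem:BU} with $m=1$ to the values of $q/p$ at the maximizers. We obtain $q\in S$ and a finitely supported probability measure on the maximizers with $\E(q/p)=0$. Then $q/p$ takes at least two nonzero values at maximizers, and it vanishes at $x$. By Lemma \ref{Lem:split}, $Q_{u_q}=\lambda|f|^2+(1-\lambda)|g|^2$ for a rich pair, which we normalize by $f(x)=g(x)=1$. Computing $Q_{u_q}(\cdot,x)$ gives $p=\lambda f+(1-\lambda)g$. Moreover $f-g$ is a nonzero multiple of $q$, so $z=(f-g)/p$ has mean zero and does not vanish at any maximizer. There $|f|=|g|$, which reads $|1+(1-\lambda)z|=|1-\lambda z|$, or
\[
2\re z+(1-2\lambda)|z|^2=0 .
\]
Taking expectations gives $\lambda=1/2$, as claimed.

Thus the image of $\mathcal R$ under the map $(f,g)\mapsto\frac12(f/f(x)+g/g(x))$, which is smooth where it is defined, contains a nonempty open subset of a four-dimensional affine space. Hence $\mathcal H^4(\mathcal R)>0$, and Proposition \ref{Prop:many} applies.
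\end{proof}

\subsection{Faces of dimension at most three}

We keep the notation $\omega$, $L$, $\mathcal T$, $\mathcal S$ associated with a rich pair.

\begin{lemma}\label{Lem:finite}
Suppose that $(f,g)$ is a spanning rich pair, and that $F(f)$ and $F(g)$ have dimension at most three. Then there is $R\in\mathcal S$ with $R\le0$ such that the set of values of $\omega$ on $\{R=0\}$ is finite and has at least three elements.
\end{lemma}

\begin{proof}
Set $A=A(f,g)$. If $\omega(A)$ is finite, take $R=0$. Assume that it is infinite.

Since $F(f)$ lies in a real hyperplane of $\{f=1\}$, there is $w\in X'\setminus\C f$ that is real on $A$. A nonconstant complex affine function cannot be real at three points of a circle, so $w\notin L$. Likewise there is $\tilde w\notin L$ such that $\bar\omega\tilde w$ is real on $A$. We can multiply $g$ and $\tilde w$ by a common unimodular scalar, and $\tilde w$ by a positive one, so that $\tilde w-iw\in L$. Write $\omega=c+is$ with $c,s$ real. The equation $\im\bar\omega\tilde w=0$ shows that $wc\in\mathcal T$. After subtracting a real multiple of $f$ from $w$, we have on $A$
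\[
wc=a_+(1+s)+a_-(1-s)
\]
for some real numbers $a_\pm$. Define
\[
\phi_\pm=\tfrac12\bigl(w(1\pm s)\pm(a_+-a_-)c\bigr).
\]
As $f,g,w$ is a basis of $X'$, we have $\mathcal S=\mathcal T+\R w+\R ws=\mathcal T+\R\phi_++\R\phi_-$. Using $c^2=1-s^2$, one computes
\begin{equation}\label{Eq:phi}
c\,\phi_\pm=a_\pm(1\pm s),\qquad(1\mp s)\phi_\pm=a_\pm c .
\end{equation}
Hence $\mathcal T\phi_\pm\subset\mathcal S$. Also
\[
2\phi_+\phi_-=(1-s)\phi_+\phi_-+(1+s)\phi_-\phi_+=a_+c\,\phi_-+a_-c\,\phi_+=2a_+a_- .
\]

Neither $\phi_+$ nor $\phi_-$ vanishes identically. Otherwise $\re(w\pm i\bar\omega w)=w\pm ws$ belongs to $\mathcal T$ for one choice of sign, and Lemma \ref{Lem:decouple} gives $w\in\mathcal T$ and $ws\in\mathcal T$. Since $\omega(A)$ is infinite, comparing degrees of trigonometric polynomials shows that $w$ is constant on $A$. As $A$ spans $X$, this contradicts $w\notin\C f$.

Let $M_\pm\ne0$ be a value of $\phi_\pm$ of largest modulus, and set $\chi_\pm=1-\phi_\pm/M_\pm\ge0$. Where $\chi_+=0$, the equations \eqref{Eq:phi} for $\phi_+$ form a nonsingular linear system for $(c,s)$. So $\omega$ takes a single value $\omega_+$ there. Furthermore $(1-s)\phi_+^2=a_+^2(1+s)$ on $A$. If $a_+\ne0$, this shows that $\phi_+^2$ is a strictly increasing function of $s$. If $a_+=0$, it shows that $\omega_+=i$. In both cases $\im\omega_+=\max_As$. Similarly $\omega$ takes a single value $\omega_-$ where $\chi_-=0$, and $\im\omega_-=\min_As$. As $\omega(A)$ is infinite, $\omega_+\ne\omega_-$. Choose a third value $\omega_0\in\omega(A)$, and set
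\[
R=-|\omega-\omega_0|^2\chi_+\chi_- .
\]
Here $|\omega-\omega_0|^2\in\mathcal T$, and $\chi_+\chi_-$ is a real linear combination of $1,\phi_+,\phi_-$. So $R\in\mathcal S$, and it has the required properties.
\end{proof}

\begin{proposition}\label{Prop:three}
Suppose that $(f,g)$ is a spanning rich pair, and that $F(f)$ and $F(g)$ have dimension at most three. Then $X$ is isometric to $\ell_1^3$.
\end{proposition}

\begin{proof}
We claim that the planes spanned by rich pairs form a set with nonempty interior in the Grassmannian of planes in $X'$. This manifold has real dimension four, and the span depends smoothly on the pair. So the claim gives $\mathcal H^4(\mathcal R)>0$, and Proposition \ref{Prop:many} finishes the proof.

Let $R$ be as in Lemma \ref{Lem:finite}, extended to $X$ by a formula $R=\re(\bar fk+\bar gl)$. Let $A_0$ be its zero set in $A(f,g)$, and let $E$ be the finite set $\omega(A_0)$. Choose $x_1,x_2,x_3\in A_0$ with distinct values $\omega_j$. Choose $b$ in the interior of the triangle $\omega_1\omega_2\omega_3$, and not on any segment with endpoints in $E$.

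Suppose that the claim fails. Then for small $t>0$ there are $f_t=f+tk+o(t)$ and $g_t=g+tl+o(t)$ whose span contains no rich pair. With $f_0=f$ and $g_0=g$, set
\[
N_t=\tfrac12(|f_t|^2+|g_t|^2),\qquad Z_t=\bar f_tg_t-bN_t,\qquad
\Phi_t(z)=\max_{\Ball(X)}\bigl(N_t+\re\bar zZ_t\bigr)
\]
for $z\in\C$. Evaluating at the $x_j$ shows that $\Phi_0(z)\ge\Phi_0(0)+\delta|z|$ for some $\delta>0$. The convex functions $\Phi_t$ converge locally uniformly to $\Phi_0$, so they have minimizers $z_t\to0$. Since $0$ belongs to the subdifferential of $\Phi_t$ at $z_t$, there is a probability measure $\mu_t$, supported on the maximizers of $N_t+\re\bar z_tZ_t$, such that $\int Z_t\,d\mu_t=0$. For small $t$ the function $N_t+\re\bar z_tZ_t$ is a positive definite hermitian form in $(f_t,g_t)$. By Lemma \ref{Lem:split}, the ratio $g_t/f_t\in\C\cup\{\infty\}$ takes at most two values on the support of $\mu_t$.

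For small $t$ the origin is a convex combination of the three numbers $Z_t(x_j)$. Also $N_t=N_0+tR+o(t)$ uniformly on $\Ball(X)$. Therefore
\[
\int(N_0+tR)\,d\mu_t+o(t)=\Phi_t(z_t)\ge\min_jN_t(x_j)=1+o(t).
\]
Since $N_0\le1$, a weak* cluster point $\mu$ of the $\mu_t$ as $t\downarrow 0$ satisfies $\int N_0\,d\mu=1$ and $\int R\,d\mu\ge0$. Hence $\mu$ is supported on $\T A_0$. On its support $g/f$ takes at most two values, since this property passes to the limit, and these values belong to $E$. But $\int Z_0\,d\mu=0$ says that the mean of $g/f$ is $b$. This contradicts the choice of $b$.
\end{proof}

\subsection{The classification theorem}

It remains to find a spanning rich pair. This is the only place where we use operators of rank three.

\begin{lemma}\label{Lem:exists}
Suppose that $X$ has the $2$-summing property. Then there is a spanning rich pair in $X'$, or one in $X=X''$.
\end{lemma}

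\begin{proof}
Suppose not. Identify $X$ with $\C^3$ and forms with hermitian matrices. For a small hermitian matrix $H$, let $Q_H$ be the maximizer of the strictly concave function $\log\det Q+\tr(HQ)$ on $\Q(X)$. Then $Q_H$ and $P_H=Q_H^{-1}+H$ are positive definite. Set
\[
A_H=\{x\in\Ball(X):Q_H(x)=1\},\qquad B_H=\{h\in\Ball(X'):|h|=1\text{ on }A_H\}.
\]
By John's multiplier rule \cite{John}, $P_H$ is a positive linear combination of the matrices $xx^*$ with $x\in A_H$. So $A_H$ spans $X$. By $(P_3)$ and Lemma \ref{Lem:contact}, $Q_H$ is a convex combination of the forms $|h|^2$ with $h\in B_H$. So $B_H$ spans $X'$. We count the elements of these sets up to unimodular factors. By assumption, the quotient of two elements of either set takes at most two values on the other.

Choose a basis in $A_H$, normalized so that $(1,1,1)\in B_H$ in the dual coordinates. Every other element of $B_H$ is of one of the types $(a,1,1)$, $(1,a,1)$, $(1,1,a)$, where $a\in\T\setminus\{1\}$. The parameters of two elements of different types are conjugate, because their quotient has two equal coordinates. At least two types occur, so each occurs at most once. If all three occur, then every parameter is $-1$. Thus $B_H$ has three or four elements, and in the second case it consists of the vectors of signs. By symmetry, the same holds for $A_H$ in the coordinates given by a suitable basis in $B_H$.

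Suppose that $B_H$ has four elements, and let $Q$ be the average of the four forms $|h|^2$. It is the identity matrix with respect to a basis of unit vectors. By Hadamard's inequality it has the largest determinant in $\Q(X)$, so $Q=Q_0$. Suppose instead that $A_H$ has four elements, given by the vectors of signs in coordinates $h_1,h_2,h_3\in B_H$. Averaging over signs shows that in these coordinates every element of $\Q(X)$ has trace at most one. Hence $Q_0=\frac13\sum_j|h_j|^2$. In both cases $A_H\subset A_0$, and the elements of $B_H$ appearing in these formulas for $Q_0$ belong to $B_0$. Since $A_0$ and $B_0$ have at most four elements, we get $B_H=B_0$ in the first case, and $A_H=A_0$, hence again $B_H=B_0$, in the second. So $P_H$ lies in a fixed cone of dimension at most four, and $Q_H$ lies in a fixed convex set of dimension at most three. As $H=P_H-Q_H^{-1}$ ranges over a nine-dimensional space, these cases only occur for $H$ in a null set.

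Therefore there are arbitrarily small $H$ for which $A_H=\{x_1,x_2,x_3\}$ and $B_H=\{h_1,h_2,h_3\}$. We can assume that $V=[h_i(x_j)]$ has rows $(1,1,1)$, $(a,1,1)$, $(1,\bar a,1)$, so that $|\det V|\le4$. Write $Q_H=\sum_i\lambda_i|h_i|^2$ and $P_H=\kappa\sum_j\mu_jx_jx_j^*$ with probability vectors $\lambda,\mu$. Then $\kappa=\tr(Q_HP_H)$, and
\[
\frac{\det(Q_HP_H)}{(\tr(Q_HP_H))^3}=\lambda_1\lambda_2\lambda_3\,\mu_1\mu_2\mu_3\,|\det V|^2\le\frac{16}{729}.
\]
But $Q_HP_H=I+Q_HH$, so the left-hand side tends to $1/27=27/729$ as $H\to0$. This is a contradiction.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{Thm:main}
A complex Banach space of dimension at least three has the $2$-summing property if and only if it is isometric to $\ell_1^3$ or to $\ell_\infty^3$.
\end{theorem}

\begin{proof}
Both spaces have the property by \cite{AFJS}. Conversely, a space $X$ with the property is finite-dimensional \cite{AFJS}, so it has dimension three by Theorem \ref{Thm:dimension}. The hypothesis and the conclusion are self-dual. By Lemma \ref{Lem:exists} we can therefore assume that there is a spanning rich pair $(f,g)$ in $X'$. If $F(f)$ or $F(g)$ has dimension four, then Proposition \ref{Prop:four}, applied to $X'$, shows that $X'$ is isometric to $\ell_1^3$. Otherwise $X$ is isometric to $\ell_1^3$ by Proposition \ref{Prop:three}.
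\end{proof}

\section{Planes, operator spaces, and spectral sets\label{Sec:planes}}

\subsection{Two-dimensional spaces}

The following elementary criterion covers the remaining dimension. We include it for completeness, and make no claim of novelty.

\begin{proposition}\label{Prop:planes}
A complex plane $X$ has the $2$-summing property if and only if no extreme point of $\Q(X)$ is positive definite.
\end{proposition}

\begin{proof}
If every extreme point has rank at most one, then \eqref{Eq:dom} holds with equality for every $Q\in\Q(X)$. Conversely, suppose that $Q$ is a positive definite extreme point that satisfies \eqref{Eq:dom}, and let $\hat Q$ be the right-hand side. Then $Q\pm t(\hat Q-Q)\in\Q(X)$ for small $t>0$, so $Q=\hat Q$. By extremality $Q=|h_1|^2$, which is absurd.
\end{proof}

If $\Ball(X)$ is the absolutely convex hull of $x_1,\dots,x_N$, this is a finite test. It asks that no positive definite element of $\Q(X)$ be equal to $1$ at four points $x_j$ for which the matrices $x_jx_j^*$ are linearly independent.

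\begin{example}
Suppose that $E\subset\T$ is closed and has at least two points. Give $\C^2$ the norm whose unit ball is the absolutely convex hull of $\{(1,\omega):\omega\in E\}$. The form $|z_1|^2-|z_2|^2$ vanishes on these vectors, so no positive definite form is extreme. Hence this plane has the $2$-summing property. When $E$ has three points it is a quotient of $\ell_1^3$, and is among the examples of \cite{AFJS}.
\end{example}

\subsection{Operator space structures and spectral sets}

It is known that the minimal and maximal operator space structures differ on every space of dimension at least three; see \cite{Pau} and \cite[Chapter 3]{Pis}. Our results locate the difference among the shortest columns. The passage from linear maps to commuting matrices used below is the one from \cite{BM,Pau}.

\begin{corollary}
Suppose that $X$ is a complex normed space of finite dimension $n\ge4$. Then:
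\begin{enumerate}
\item $K_{2,1}$ contains a rectangular extreme point;
\item the norms of $\mathrm{MIN}(X)$ and $\mathrm{MAX}(X)$ differ on $M_{2,1}(X)$;
\item there is a commuting $n$-tuple of $3\times3$ matrices for which $\Ball(X')\subset\C^n$ is a spectral set but not a complete spectral set.
\end{enumerate}
If $n=3$ and $X$ is not isometric to $\ell_1^3$ or $\ell_\infty^3$, then the same holds with $K_{2,1}\cup K_{3,1}$, $M_{3,1}(X)$, and $4\times4$ matrices.
\end{corollary}

\begin{proof}
Set $r=2$ if $n\ge4$, and $r=3$ otherwise. By Theorems \ref{Thm:dimension} and \ref{Thm:main}, $X$ fails $(P_r)$. Proposition \ref{Prop:equiv} gives (1), together with contractions $u:X\to\ell_2^r$ and $v:\ell_2^r\to X$ such that $\|uv\|_{HS}>1$. The column $(ve_1,\dots,ve_r)^t$ has minimal norm $\|v\|\le1$ and maximal norm at least $\|uv\|_{HS}$. This proves (2).

For (3), use a basis $x_1,\dots,x_n$ of $X$ as coordinates on $X'$, and set
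\[
T_j=\begin{bmatrix}0&ux_j\\0&0\end{bmatrix}\quad\text{on }\C^r\oplus\C .
\]
All products $T_iT_j$ vanish. Suppose that $p$ is a polynomial bounded by $1$ on $\Ball(X')$, with linear part $x\in X$. The Schwarz lemma gives $\|ux\|\le\|x\|\le1-|p(0)|^2$, and hence
\[
\|p(T)\|=\left\|\begin{bmatrix}p(0)I&ux\\0&p(0)\end{bmatrix}\right\|\le1 .
\]
Since $\Ball(X')$ is convex, it is a spectral set for $T$. The column from the proof of (2) is a matrix polynomial bounded by $1$ on $\Ball(X')$, and its value at $T$ has norm $\|uv\|_{HS}>1$.
\end{proof}

\end{document}
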